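\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ltwo}{\mathrm{L}^2(\mathbb{R})}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Hilbert Transform Pairs of Wavelet Bases\\ from the Phase of the Box Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaudhury and Unser showed that two wavelets, built on scaling functions whose B-spline factors differ by a half-shift, form a Hilbert transform (HT) pair exactly when their filters are related by convolution with $d[k]=1/(\pi(k+1/2))$. We give a short and self-contained proof. The derivative of the box function is a first difference, and taking the phase of this identity in the Fourier domain splits the HT into the half-shift and the filter $d$. Necessity and sufficiency then follow together from one equality of norms. No fractional difference operator, convolution with a distribution, or rearrangement of series is needed.

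The argument also shows that the distance from being a HT pair is comparable to the error in the filter relation, and it yields the biorthogonal version of the theorem.
\end{abstract}

\section{INTRODUCTION}
\label{sec:intro}

Kingsbury's dual-tree transform \cite{kingsbury} runs two wavelet decompositions side by side in order to reduce the sensitivity of the coefficients to shifts. Selesnick \cite{selesnick} explained the design through the Hilbert transform (HT): using the infinite product for the scaling function, he showed that a half-sample delay between the lowpass filters makes the two wavelets a HT pair. The necessity of this phase condition was studied by Ozkaramanli and Yu \cite{ozkaramanli}. Chaux, Duval and Pesquet \cite{chaux} extended the analysis to $M$ bands, and Mandai \cite{mandai} treated fractional HTs of orthonormal wavelets.

Chaudhury and Unser \cite{CU} worked instead from the factorization of a scaling function into a fractional B-spline and a distribution \cite{demystified}. They obtain the second scaling function by moving the shift parameter of the spline by $1/2$. Their main result \cite[Theorem 4.2]{CU} states that the two wavelets then form a HT pair if and only if their filters satisfy $g'=d\ast g$, where
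\begin{equation}
\label{eq:d}
d[k]=\frac{1}{\pi(k+1/2)}, \qquad k\in\Z .
\end{equation}

\subsection{Motivation}

The proof in \cite{CU} first develops a calculus for the spline factor. A fractional difference operator is introduced and used to expand the HT of a B-spline as a series of B-splines. This expansion is then carried over to the scaling function, and from there to the wavelet. Yet neither the degree nor the shift of the spline appears in the condition $g'=d\ast g$, which suggests that the spline can be removed from the argument at the outset.

\subsection{Our Contribution}

We replace the spline calculus by one elementary observation. If $b(\omega)$ is the Fourier transform of the indicator of $[0,1]$, then
\begin{equation}
\label{eq:ftc}
j\omega\, b(\omega)=1-\e^{-j\omega}.
\end{equation}
Each of the three terms has a familiar phase. Up to conjugation, the phase of $j\omega$ is the HT, the phase of $b$ is the half-shift of the spline, and the phase of $1-\e^{-j\omega}$ is the filter $d$. Since the phase of a product is the product of the phases, the theorem follows. The complete proof is in \S\ref{app:main}.

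The ingredients have a history. Identity \eqref{eq:ftc} underlies Lemari\'e-Rieusset's formula for differentiating a multiresolution analysis \cite{lemarie}, and our argument is its unimodular counterpart. The description of $d$ as a normalized first difference is standard; see \cite{ADP}. The two phase factors appear in piecewise form in \cite[Proposition 3]{chaux}, and the relation between them is equivalent to \cite[Proposition 3.1]{CU}. Unimodular multipliers of scaling functions were characterized in \cite{wutam}. We also recall, without having rechecked the sources, that the same multiplier is among the modified translations used in \cite{mandai}, and that a related construction for the HT is attributed to Auscher and Lemari\'e-Rieusset in \cite{BT}. What we contribute is the short derivation, and we claim neither the theorem nor the multiplier as new.

\subsection{Organization of the Paper}

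The definitions are collected in \S\ref{sec:prelim}. The theorem and its consequences are stated in \S\ref{sec:pairs}, where the proofs are also compared. We conclude in \S\ref{sec:conc}, and give all proofs in \S\ref{sec:app}.

\section{PRELIMINARIES}
\label{sec:prelim}

We write $\widehat f(\omega)=\int f(x)\e^{-j\omega x}\,dx$, and identities between functions of $\omega$ are understood almost everywhere. The transfer function of a sequence $c\in\ell^2(\Z)$ is denoted by the corresponding capital letter, $C(\omega)=\sum c[k]\e^{-jk\omega}$. By Parseval's identity, a convolution of two such sequences has the product of their transfer functions as its own. For a complex number $z\neq0$ we put $\sign(z)=z/|z|$, so that $\sign(zw)=\sign(z)\sign(w)$. Primes label the second channel and never denote derivatives.

\subsection{Hilbert Transform and Wavelets}

The HT is the unitary operator on $\Ltwo$ given by
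\[
\widehat{\Hil f}(\omega)=-j\sign(\omega)\widehat f(\omega).
\]
It commutes with translations and with positive dilations.

A function $\varphi\in\Ltwo$ has \emph{Riesz bounds} $0<A\leqslant B<\infty$ if
\begin{equation}
\label{eq:riesz}
A\|c\|^2\leqslant\Big\|\sum_{k}c[k]\varphi(\cdot-k)\Big\|^2\leqslant B\|c\|^2
\end{equation}
for all finitely supported $c$. By Plancherel's theorem, this is a property of $|\widehat\varphi|$ alone. When it holds, the series converges in $\Ltwo$ for every $c\in\ell^2(\Z)$, satisfies \eqref{eq:riesz}, and has Fourier transform $C\widehat\varphi$. Having Riesz bounds is part of the definition of a scaling function in \cite{CU}, and it is the only part that the theorem requires.

\subsection{Fractional B-splines}

Let $b(\omega)=(1-\e^{-j\omega})/(j\omega)$. The B-spline of degree $\alpha\geqslant0$ and shift $\tau\in\R$ \cite{alphatau} is defined by
\begin{equation}
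\label{eq:spline}
\widehat\beta^{\alpha}_{\tau}=b^{\frac{\alpha+1}{2}+\tau}\;\overline{b}^{\,\frac{\alpha+1}{2}-\tau},
\end{equation}
with principal powers. These are unambiguous, because the imaginary part $(\cos\omega-1)/\omega$ of $b$ is nonzero for $\omega\notin2\pi\Z$.

\section{HT PAIR OF WAVELET BASES}
\label{sec:pairs}

\subsection{Characterization of HT Pairs}

The setting is that of \cite{CU}. Let $\varphi$ have Riesz bounds $A,B$ and factor as $\varphi=\beta^\alpha_\tau\ast\varphi_0$, and let $\varphi'=\beta^\alpha_{\tau+1/2}\ast\varphi_0$. This means that, for some function $\widehat\varphi_0$,
\begin{equation}
\label{eq:pair}
\widehat\varphi=\widehat\beta^{\alpha}_{\tau}\,\widehat\varphi_0,\qquad
\widehat\varphi'=\widehat\beta^{\alpha}_{\tau+1/2}\,\widehat\varphi_0 .
\end{equation}
For arbitrary $g,g'\in\ell^2(\Z)$, define
\begin{equation}
\label{eq:wavelets}
\psi(x/2)=\sum_k g[k]\varphi(x-k),\qquad \psi'(x/2)=\sum_k g'[k]\varphi'(x-k).
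\end{equation}
The first assertion below is \cite[Theorem 4.2]{CU}, and the second is a by-product of our proof (\S\ref{app:main}).

\begin{theorem}[HT Pair of Wavelets]
\label{thm:main}
We have $\psi'=\Hil\psi$ if and only if $g'=d\ast g$. More precisely,
\begin{equation}
\label{eq:stable}
\frac A2\,\|g'-d\ast g\|^2\leqslant\|\psi'-\Hil\psi\|^2\leqslant\frac B2\,\|g'-d\ast g\|^2 .
\end{equation}
\end{theorem}

The function $\varphi'$ also inherits the following properties from $\varphi$ (see \S\ref{app:props}).
\begin{itemize}
\item It has the same Riesz bounds and the same approximation order.
\item If $\widehat\varphi$ is continuous with $\widehat\varphi(2\pi n)=\delta[n]$, which is the Fourier form of the partition of unity, then the same holds for $\widehat\varphi'$.
\item If $\widehat\varphi(2\omega)=H(\omega)\widehat\varphi(\omega)$ with $H$ $2\pi$-periodic, then $\varphi'$ satisfies the same relation with
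\begin{equation}
\label{eq:lowpass}
H'(\omega)=\sign(1+\e^{-j\omega})\,H(\omega).
\end{equation}
On $(-\pi,\pi)$ this is the half-sample delay $H'(\omega)=\e^{-j\omega/2}H(\omega)$.
\end{itemize}

\textit{Remark}: The comments following the theorem in \cite{CU} also say that $\varphi$ and $\varphi'$ decay alike. This is not part of the theorem, and it cannot be taken literally. The Haar function $\varphi=\beta^0_{1/2}$ has compact support, whereas $\widehat\varphi'(\omega)=\e^{-j\omega}|b(\omega)|$ has a corner at $2\pi$, so that $x\varphi'(x)$ is not integrable.

\subsection{HT Pairs of Biorthogonal Wavelets}

Suppose that $\psi$ and $\tilde\psi$ generate biorthogonal wavelet bases of $\Ltwo$, with scaling functions $\varphi,\tilde\varphi$ and wavelet filters $g,\tilde g$. Apply \eqref{eq:pair} and \eqref{eq:wavelets} on each side, where the two sides may have different degrees and shifts. We recover \cite[Corollary 4.3]{CU} (see \S\ref{app:bior}).

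\begin{corollary}[HT Pair of Biorthogonal Wavelets]
\label{cor:bior}
The relations $g'=d\ast g$ and $\tilde g'=d\ast\tilde g$ hold if and only if $\psi'=\Hil\psi$, $\tilde\psi'=\Hil\tilde\psi$, and these two functions generate biorthogonal wavelet bases of $\Ltwo$.
\end{corollary}

In that case the two systems have the same Riesz bounds. Biorthogonality of the scaling functions and perfect reconstruction of the filterbank also pass from the first system to the second.

\subsection{Discussion}

\begin{itemize}
\item \emph{The spline proof.} The argument of \cite{CU} has four stages. It evaluates a fractional difference operator, and then refactors the B-spline by splitting fractional powers of quotients, which requires attention to branches. It next convolves the resulting series with the distribution $\varphi_0$ and rearranges a double series in which $d$ is not summable. Finally, for the converse, it uses a Riesz basis property obtained from the autocorrelation of B-splines. In \S\ref{app:main} the splines disappear after one line, and these stages are replaced by the multiplicativity of $\sign$ and Plancherel's theorem. The integral that evaluates $d[k]$ is common to both proofs.

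\item \emph{The filterbank proofs.} In \cite{selesnick,chaux} the phase of the second scaling function is found by summing the phases in an infinite product. Here it is available in closed form, and the refinement equation plays no part in the proof. Those papers, and \cite{ozkaramanli}, also address the choice of the second lowpass filter. That is a separate question, since in Theorem \ref{thm:main} the function $\varphi'$ is prescribed.
\end{itemize}

\section{CONCLUDING REMARKS}
\label{sec:conc}

The characterization of HT pairs in \cite{CU} is the phase of the identity \eqref{eq:ftc}. The B-spline factorization enters only through the formula $\widehat\varphi'=\sign(b)\,\widehat\varphi$. If this formula is taken as the definition of $\varphi'$, the proof below applies to every $\varphi$ with Riesz bounds, whether or not it is refinable or has a spline factor.

\section{APPENDIX}
\label{sec:app}

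\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

Put $u=\sign(b)$ and $D(\omega)=\sign(1-\e^{j\omega})$. If $b=r\e^{j\theta}$ with $|\theta|<\pi$, then \eqref{eq:spline} reads $\widehat\beta^\alpha_\tau=r^{\alpha+1}\e^{2j\tau\theta}$. Hence
\begin{equation}
\label{eq:u}
\widehat\varphi'=u\,\widehat\varphi ,
\end{equation}
and since $|u|=1$, both series in \eqref{eq:wavelets} converge in $\Ltwo$.

The function $D$ is $2\pi$-periodic and unimodular. It equals $-j\e^{j\omega/2}$ on $(0,2\pi)$, because $1-\e^{j\omega}=-2j\sin(\omega/2)\e^{j\omega/2}$. It is therefore the transfer function of $d$:
\[
\frac{1}{2\pi}\int_0^{2\pi}-j\e^{j(k+1/2)\omega}\,d\omega=\frac{1}{\pi(k+1/2)} .
\]
In particular, $c=g'-d\ast g$ lies in $\ell^2(\Z)$ and has transfer function $G'-DG$.

Now take the sign of both sides of $-j\omega\,\overline{b}=1-\e^{j\omega}$, which is the conjugate of \eqref{eq:ftc}. This gives $-j\sign(\omega)=uD$. The Fourier transform of $(\psi'-\Hil\psi)(x/2)$ is thus
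\[
G'u\,\widehat\varphi-uD\,G\,\widehat\varphi=u\,(G'-DG)\,\widehat\varphi .
\]
As $|u|=1$, Plancherel's theorem yields
\[
2\,\|\psi'-\Hil\psi\|^2=\Big\|\sum_k c[k]\varphi(\cdot-k)\Big\|^2 .
\]
By \eqref{eq:riesz} we obtain \eqref{eq:stable}, and with it both directions of the equivalence. \hfill$\square$

\subsection{Properties of $\varphi'$}
\label{app:props}

The Riesz bounds agree because $|\widehat\varphi'|=|\widehat\varphi|$. Let $P_a$ and $P'_a$ be the orthogonal projections onto the closed spans of $\{\varphi(\cdot/a-k)\}$ and $\{\varphi'(\cdot/a-k)\}$, and let $U_a$ be the unitary operator with multiplier $u(a\omega)$. By \eqref{eq:u}, $P'_a=U_aP_aU_a^{-1}$. Since $U_a$ preserves $\|\partial^\gamma f\|$, an estimate $\|f-P_af\|\leqslant Ka^\gamma\|\partial^\gamma f\|$ holds for all $f$ in the Sobolev space of order $\gamma$ if and only if it holds with $P'_a$ in place of $P_a$. The approximation orders are therefore equal.

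The second property holds because $u$ is bounded, extends continuously to the origin with value $1$, and is discontinuous only at the points $2\pi n$ with $n\neq0$, where $\widehat\varphi$ vanishes.

For the third, take the sign of $b(2\omega)=\frac12(1+\e^{-j\omega})\,b(\omega)$ to get
\[
\widehat\varphi'(2\omega)=u(2\omega)H(\omega)\widehat\varphi(\omega)=\sign(1+\e^{-j\omega})H(\omega)\,\widehat\varphi'(\omega).
\]
This is \eqref{eq:lowpass}. The form on $(-\pi,\pi)$ follows from $1+\e^{-j\omega}=2\cos(\omega/2)\e^{-j\omega/2}$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:bior}}
\label{app:bior}

By Theorem \ref{thm:main}, the two filter relations are equivalent to the two HT relations. When these hold, the dilates and translates of $\psi'$ and $\tilde\psi'$ are the images under $\Hil$ of those of $\psi$ and $\tilde\psi$. A unitary operator carries biorthogonal bases to biorthogonal bases with the same bounds, which proves the corollary.

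It remains to check the two assertions made after it. The multiplier $u$ does not depend on the degree or the shift, so \eqref{eq:u} holds on both sides with the same $u$. Hence $\langle\tilde\varphi',\varphi'(\cdot-k)\rangle=\langle\tilde\varphi,\varphi(\cdot-k)\rangle$ for all $k$. The perfect-reconstruction conditions are
\begin{align*}
\overline{G(\omega)}\,\tilde G(\omega)+\overline{H(\omega)}\,\tilde H(\omega)&=1,\\
\overline{G(\omega)}\,\tilde G(\omega+\pi)+\overline{H(\omega)}\,\tilde H(\omega+\pi)&=0 .
\end{align*}
In the second system the highpass filters are multiplied by $D(\omega)$ and, by \eqref{eq:lowpass}, the lowpass filters by $\overline{D(\omega+\pi)}$. The first left-hand side is unchanged, and the second is multiplied by $\overline{D(\omega)}D(\omega+\pi)$. Both conditions are preserved. \hfill$\square$

\end{document}
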